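\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the torsion order of bidegree hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the torsion order of a very general hypersurface of bidegree $(d,f)$ in $\bb P^m\times\bb P^{r+1}$, in any characteristic and under bounds on $d$ that are independent of the dimension. For all $m\geq2$, it equals $2$ for conic bundles and quadric surface bundles with $d\geq4$, and it equals $6$ for cubic surface bundles with $d\geq6$. For $f\leq r+1$, $d\geq7f$ and $m$ large, we show that it agrees with Roitman's upper bound $f!$ at every prime $p>\sqrt{f/2}$. In particular, it is exactly $f!$ when $f\leq7$.
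\end{abstract}

\tableofcontents

\section{Introduction}

The torsion order $\Tor(X)$ of a smooth projective variety $X$ is the least positive integer $e$ such that $e$ times the diagonal of $X$ decomposes. It equals one if $X$ is retract rational, and it divides the degree of every unirational parametrisation of $X$ (see \cite{CL}). This article is about the value of this invariant for a very general hypersurface
\[
X\subset\bb P^m_k\times\bb P^{r+1}_k
\]
of bidegree $(d,f)$. Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and \emph{very general} means that the coefficients of the equation are algebraically independent over the prime field. The first projection fibres $X$ in $r$-dimensional hypersurfaces of degree $f$. If $f\leq r+1$, an argument of Roitman shows that $\Tor(X)$ divides $f!$ (Proposition \ref{prop:upper}).

The most studied cases are conic bundles, quadric surface bundles and cubic surface bundles, that is, $(r,f)=(1,2),(2,2),(2,3)$. Building on Hassett--Pirutka--Tschinkel \cite{HPT}, Nicaise--Ottem \cite{NO} and Lange--Schreieder \cite{LS}, Fiammengo and L\"uders \cite[Theorem 1.3]{FL} proved that in these three cases $\Tor(X)>1$ if the characteristic is not two, $m\geq3$ and
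\[
d\geq m-1,
\]
with the additional condition $d\geq3$ for quadric surface bundles. Lange--Zhang \cite[Theorem 1.3]{LZ} obtained divisibility results for $\Tor(X)$ under a bound on $d$ that is logarithmic in $m$, provided $f\geq r+2$.

For hypersurfaces in projective space, Schreieder's logarithmic bounds \cite{Sch19,Sch21} were recently replaced by constants. Hotchkiss \cite{Hot} showed that $\Tor>1$ in every degree at least five, and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} showed it for quartics. Liang--Xu \cite{LX} extended this to all characteristics and to products. They prove, among other things, that $\Tor(X)>1$ if $d,f\geq4$, or if $m=r+1$, $d,f\geq2$ and $d+f\geq5$. They also treat bidegree $(3,2)$ in a range with $4\leq m\leq r+1$ \cite[Theorem 5.31]{LX}.

Our first result concerns the three families of \cite{FL}. It replaces the linear bound on $d$ by a constant, removes the assumption on the characteristic, and computes the torsion order.

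\begin{theorem}\label{thm:three}
Let $m\geq2$ and let $X\subset\bb P^m_k\times\bb P^{r+1}_k$ be a very general hypersurface of bidegree $(d,f)$.
\begin{enumerate}
\item If $r=1$, $f=2$ and $d\geq4$, then $\Tor(X)=2$.
\item If $r=2$, $f=2$ and $d\geq4$, then $\Tor(X)=2$.
\item If $r=2$, $f=3$ and $d\geq4$, then $\Tor(X)\in\{2,6\}$. If moreover $d\geq6$, then $\Tor(X)=6$.
\end{enumerate}
In none of these cases does $X$ admit a decomposition of the diagonal.
\end{theorem}

Thus the upper bound $f!$ is attained for $f=2,3$. From $f=4$ on there is a new difficulty, because $f!$ is divisible by prime powers larger than $f$. A class that is killed by the function field of a hypersurface of degree at most $f$ has order at most $f$, so such classes cannot detect these prime powers. Our main result detects them.

\begin{theorem}\label{thm:lower}
Let $f\geq2$, $r\geq1$, $d\geq7f$ and $m\geq2f(26f+r)$. Let $X\subset\bb P^m_k\times\bb P^{r+1}_k$ be a very general hypersurface of bidegree $(d,f)$. Then for every prime $p\leq f$,
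\[
p^{\lfloor f/p\rfloor+\lfloor\log_pf\rfloor-1}\ \big|\ \Tor(X).
\]
\end{theorem}

The prime $p$ may equal the characteristic of $k$. Combined with the upper bound, this gives the following.

\begin{theorem}\label{thm:exact}
In the situation of Theorem \ref{thm:lower}, assume $f\leq r+1$. Then $f!/\Tor(X)$ is an integer less than $3^f$, and each of its prime factors $p$ satisfies $2p^2\leq f$. In particular,
\[
\Tor(X)=f!\qquad\text{for }2\leq f\leq7.
\]
\end{theorem}

So in this range the bundles of quartics, quintics, sextics and septics have torsion order $24$, $120$, $720$ and $5040$. We know of no earlier case in which the bound $f!$ was shown to be attained with $f\geq4$. Table \ref{table} lists what remains undetermined in low degrees.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$f$ & $2,\dots,7$ & $8,\dots,11$ & $12,\dots,15$ & $16,17$\\ \hline
$f!/\Tor(X)$ divides & $1$ & $2$ & $4$ & $16$
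\end{tabular}
\caption{The torsion order in the range of Theorem \ref{thm:exact}.}\label{table}
\end{table}

The proofs go as follows. As in \cite{LS}, we degenerate an open subset of $X$ to a non-proper scheme $U$. Given units $u_1,\dots,u_N$ on $U$, we attach an integer to each point of $U$ over an iterated Laurent series field, namely a determinant of valuations of the $u_i$. By Weil reciprocity, this integer modulo $e$ respects rational equivalence as soon as the corresponding determinants at infinity are divisible by $e$ (Section \ref{sec:obstruction}). A Fermat sum of degree $q$ that dominates at infinity contributes a factor $q$ to these determinants. One such sum suffices for Theorem \ref{thm:three} (Section \ref{sec:three}). The factors contributed by several independent sums multiply, and a product of $\lfloor f/p\rfloor$ sums of degree $p$ accounts for $p^{\lfloor f/p\rfloor}$. The remaining factor in Theorem \ref{thm:lower}, which is already needed for $f=4$, is gained by placing some of these sums in the lower order terms of a sum of larger degree (Section \ref{sec:raising}).

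\begin{remark}
Several ingredients come from earlier work. The determinant is a numerical version of Merkurjev's pairing \cite{Mer}, as it is used in \cite{Sch19,Sch21}. The hypersurfaces of Proposition \ref{prop:single} are variants of Schreieder's \cite{Sch19,Sch21}; related criteria in terms of convex geometry appear in \cite{LX}. The device that keeps $d$ bounded is due to \cite{BBPZ}: one degenerates, with weights, to the normal bundle of a toric variety cut out by quadrics, and takes products of these quadrics as the terms of the equation.
\end{remark}

\begin{remark}
We do not know whether $\Tor(X)=f!$ for $f\geq8$; see Remark \ref{rem:limit}. Our results say nothing about $d\leq3$, so they do not contain the cases of \cite[Theorem 1.3]{FL} with $d\leq 3$, all of which have $m\leq4$. For $d\leq2$ and $m\geq2^{r+1}$, the second projection of $X$ has a rational section by the Tsen--Lang theorem, and $X$ is rational. We have not tried to optimise the bounds on $d$ and $m$ in Theorem \ref{thm:lower}.
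\end{remark}

\section{Obstructions from determinants of valuations}\label{sec:obstruction}

\subsection{The torsion order}

\begin{definition}
Let $X$ be a smooth projective variety over $k$, and let $\delta_X\in\CH_0(X_{k(X)})$ be the class of the generic point. The \emph{torsion order} $\Tor(X)$ is the least $e\geq1$ such that $e\delta_X$ comes from $\CH_0(X)$. Equivalently, it is the least $e\geq 1$ such that
\begin{equation}\label{eq:dec}
e\Delta_X=z\times X+Z\quad\text{in }\CH_{\dim X}(X\times X),
\end{equation}
where $z$ is a zero-cycle and $Z$ does not dominate the second factor. If there is no such $e$, we put $\Tor(X)=\infty$ and regard this as divisible by every positive integer.
\end{definition}

We use two standard facts (see \cite{CL} and \cite[Section 3]{LS}). First, $\Tor(X)$ is unchanged by extensions of algebraically closed fields. Hence all very general hypersurfaces with given $m,r,d,f$ and given characteristic have the same torsion order. Second, if \eqref{eq:dec} holds over a field $E$, then letting it act on zero-cycles gives $e[P]=e[Q]$ in $\CH_0(X_L)$ for every field $L\supset E$ and all $P,Q\in X(L)$.

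The next statement is Roitman's argument (see \cite[Proposition 5.2]{CL}), applied to the fibres.

\begin{proposition}\label{prop:upper}
Let $X\subset\bb P^m_k\times\bb P^{r+1}_k$ be a smooth hypersurface of bidegree $(d,f)$ with $d\geq1$ and $2\leq f\leq r+1$. Then $\Tor(X)$ divides $f!$.
\end{proposition}

\begin{proof}
Let $H$ and $h$ be the hyperplane classes of the two factors. Put $L=k(X)$ and write the generic point as $(\eta,P)\in X(L)$. The fibre of $X_L$ over $\eta$ is a hypersurface $i\colon Y\hookrightarrow\bb P^{r+1}_L$ of degree $f$. In affine coordinates centred at $P$ its equation is $F_1+\dots+F_f$, with $F_j$ homogeneous of degree $j$. As $f-1\leq r$, intersecting with these forms and with hyperplanes gives a zero-cycle of degree $(f-1)!$ supported on $\{F_1=\dots=F_{f-1}=0\}\subset\bb P^r_L$.

A point of this cycle with residue field $L'$ defines a line $\ell$ over $L'$ through $P$. This line either lies in $Y_{L'}$ or meets it only at $P$. In both cases $i^*[\ell]=f[P]$. On the other hand $i^*[\ell]=h^r\cap[Y_{L'}]$. Pushing forward to $Y$ and summing gives $f!\,[P]=(f-1)!\,h^r\cap[Y]$. Therefore $f!\,\delta_X=(f-1)!\,H^mh^r\cap[X_L]$, and this class comes from $\CH_0(X)$.
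\end{proof}

\subsection{Units that are divisible at infinity}

Let $\varepsilon$ be a variable and put $K=k(\varepsilon)$. Let $U$ be an affine $K$-scheme of finite type, and let $u=(u_1,\dots,u_N)$ be a tuple of units on $U$.

\begin{definition}\label{def:place}
A \emph{place at infinity} of $U$ consists of a field $L\supset K$, a point $\xi\in U(L)$ and a valuation $v$ of $L$ with values in a lexicographically ordered group $\Gamma=\bb Z^n$, subject to the following conditions. Here $v_1$ denotes the first component of $v$.
\begin{enumerate}
\item $v$ is trivial on $k$, $v(\varepsilon)>0$, and $v_1$ is trivial on $K$.
\item $v_1(\varphi(\xi))<0$ for some regular function $\varphi$ on $U$.
\end{enumerate}
We write $v(\varphi)$ for $v(\varphi(\xi))$, and $\bar v(\varphi)$ for its image in the lattice $\bar\Gamma=\Gamma/(\Gamma\cap\bb Q\,v(\varepsilon))$. The tuple $u$ is \emph{$e$-divisible} at this place if
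\[
\bar v(u_1)\wedge\dots\wedge\bar v(u_N)\in e\cdot{\textstyle\bigwedge^N}\bar\Gamma.
\]
It is \emph{$e$-divisible at infinity} if this holds at every place at infinity.
\end{definition}

Fix a $k$-embedding $K\subset k((\pi))$ with $\varepsilon\in\pi k[[\pi]]$, and put
\[
F_0=k((\theta_1))\cdots((\theta_N)),\qquad F=F_0((\pi)).
\]

\begin{proposition}\label{prop:det}
Suppose that $u$ is $e$-divisible at infinity. Let $P\in U(F)$ be a point with $u_i(P)\in\theta_i+\pi F_0[[\pi]]$ for all $i$. Then there is a homomorphism $\CH_0(U_F)\to\bb Z/e$ that sends $[P]$ to a generator.
\end{proposition}

\begin{proof}
We use three facts about Milnor $K$-theory, all valid in every characteristic; see \cite[Chapter 7]{GS} and \cite[Sections 1 and 2]{Ros}.
\begin{itemize}
\item[(a)] Suppose a field carries a chain of $n$ discrete valuations, each defined on the residue field of the previous one, with composite $v$ onto $\bb Z^n$. Then the composite $K^M_n\to\bb Z$ of the residue maps sends $\{g_1,\dots,g_n\}$ to $\pm\det(v(g_1),\dots,v(g_n))$. By multilinearity, this is checked on symbols whose entries are uniformisers and units.
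\item[(b)] For a finite extension of complete discretely valued fields, the residue of a norm is the norm of the residue.
\item[(c)] (Weil reciprocity.) On a regular projective curve $\bar C$ over $F$ one has $\sum_{c\in\bar C}N_{\kappa(c)/F}\circ\partial_c=0$.
\end{itemize}
A finite extension $F'$ of $F$ is again an $(N+1)$-fold iterated complete discretely valued field. Its last residue field is $k$, since $k$ is algebraically closed. Let $\partial_{F'}\colon K^M_{N+1}(F')\to\bb Z$ be the composite of its residue maps. By (b), we have $\partial_{F'}\circ N_{F''/F'}=\partial_{F''}$ for every finite extension $F''/F'$. For a closed point $Q\in U_F$ put
\[
I(Q)=\partial_{\kappa(Q)}\{\pi,u_1(Q),\dots,u_N(Q)\},
\]
and extend $I$ linearly to zero-cycles. By (a), $I(P)=\pm1$.

Let $C\subset U_F$ be an integral closed curve with regular projective model $\bar C$, and let $\varphi\in F(C)^*$. We must show that $e$ divides $I(\operatorname{div}_C\varphi)$. By (c),
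\[
\sum_{c\in\bar C}\partial_{\kappa(c)}\partial_c\{\varphi,\pi,u_1,\dots,u_N\}=0.
\]
If $c$ lies in the normalisation of $C$, over a point $Q$, then $\pi$ and the $u_i$ are units at $c$. The term of $c$ is then $\ord_c(\varphi)[\kappa(c):\kappa(Q)]\,I(Q)$. These terms add up to $I(\operatorname{div}_C\varphi)$.

At any other point $c$, some regular function on $U$ has a pole. Composing $\ord_c$ with the valuations of $\kappa(c)$ therefore gives a place at infinity, with $L=F(C)$ and $\Gamma=\bb Z^{N+2}$. By (a), the term of $c$ is $\pm\det(v(\varphi),v(\pi),v(u_1),\dots,v(u_N))$. Since $v(\pi)\in\bb Q\,v(\varepsilon)$, this is a multiple of the determinant of $\bar v(\varphi),\bar v(u_1),\dots,\bar v(u_N)$ in $\bar\Gamma$, which is divisible by $e$.
\end{proof}

\subsection{Very general hypersurfaces}

Let $k_0$ be the prime field of $k$. Write $y$ and $x$ for the coordinates on the factors of $\bb A^m\times\bb A^{r+1}\subset\bb P^m\times\bb P^{r+1}$. Let $\mathcal A=\bb G_m^\rho\times\bb A^{m+r+1-\rho}$ over $k_0$, for some $\rho$. A \emph{chart} is a morphism of $k_0[t]$-schemes
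\[
\iota\colon\mathcal A_{k_0[t]}\to(\bb A^m\times\bb A^{r+1})_{k_0[t]}
\]
that is an open immersion over $\{t\neq0\}$. We call $\Psi_0\in k_0[\varepsilon][\mathcal A]$ a \emph{limit of bidegree $(d,f)$} if there are a chart $\iota$ and a polynomial $\Psi\in k_0[\varepsilon,t^{\pm1}][y,x]$, of degree at most $d$ in $y$ and at most $f$ in $x$, such that
\[
\iota^*\Psi\in\Psi_0+t\,k_0[\varepsilon,t][\mathcal A].
\]

\begin{proposition}\label{prop:criterion}
Let $\Psi_0$ be a limit of bidegree $(d,f)$, let $u_1,\dots,u_N\in k_0[\varepsilon][\mathcal A]$, and put
\[
U=\{\Psi_0=0,\ u_1\cdots u_N\neq0\}\subset\mathcal A_K.
\]
Assume the following.
\begin{enumerate}
\item The tuple $u$ is $e$-divisible at infinity on $U$.
\item There is a point $P_0\in\mathcal A(k(\theta_1,\dots,\theta_N))$ such that, after setting $\varepsilon=0$, we have $\Psi_0(P_0)=0$, some partial derivative of $\Psi_0$ is nonzero at $P_0$, and $u_i(P_0)=\theta_i$ for all $i$.
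\end{enumerate}
Then $e$ divides the torsion order of a very general hypersurface $X\subset\bb P^m_k\times\bb P^{r+1}_k$ of bidegree $(d,f)$.
\end{proposition}

\begin{proof}
We may assume that $e'=\Tor(X)$ is finite. Let $\Xi\in k[y,x]$ be the affine equation of $X$. The coefficients of $\Psi+t\Xi$ are algebraically independent over $k_0(\varepsilon,t)$. So this polynomial defines a very general hypersurface $X'$ of bidegree $(d,f)$ over an algebraic closure of $k(\varepsilon,t)$, and $\Tor(X')=e'$. Choose a finite extension $E$ of $k(\varepsilon,t)$ over which $e'\Delta_{X'}$ decomposes and over which $X'$ has a rational point $Q$ outside $\bb A^m\times\bb A^{r+1}$.

Let $R$ be a discrete valuation ring of $E$ dominating $K[t]_{(t)}$. Its residue field $K'$ is finite over $K$. Completing $K'$ at a place above $\varepsilon=0$ embeds it in $k((\pi))$, and hence in $F=F_0((\pi))$. By (ii) and Hensel's lemma in $F_0[[\pi]]$, the point $P_0$ lifts to a point $P\in U(F)$. At $P$ some partial derivative of $\Psi_0$ is nonzero, and $u_i(P)\equiv\theta_i$ modulo $\pi$.

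By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a complete discrete valuation ring $R'$ dominating $R$ with residue field $F$. Let $E'$ be its fraction field, and put
\[
\mathcal U=\{\iota^*(\Psi+t\Xi)=0\}\subset\mathcal A_{R'}.
\]
The special fibre of $\mathcal U$ is $\{\Psi_0=0\}_F$. Its generic fibre is an open subscheme of $X'_{E'}$ that does not contain $Q$. By Hensel's lemma, $P$ lifts to a section of $\mathcal U$; let $\tilde P$ be its generic point. We have $e'[\tilde P]=e'[Q]$ on $X'_{E'}$, so $e'[\tilde P]=0$ in $\CH_0(\mathcal U_{E'})$. We apply the specialisation map \cite[Section 20.3]{Ful}, which does not require properness, and restrict to $U_F$. This gives $e'[P]=0$ in $\CH_0(U_F)$. By Proposition \ref{prop:det}, $e$ divides $e'$.
\end{proof}

\subsection{Fermat sums}

Fix a prime $p$ and a place at infinity. For $\gamma\in\bb Z^N$ put $u^\gamma=\prod u_i^{\gamma_i}$. If $q$ is a power of $p$, we call $\gamma$ a \emph{relation modulo $q$} if $\bar v(u^\gamma)\in q\bar\Gamma$.

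\begin{lemma}\label{lem:product}
Let $\gamma_1,\dots,\gamma_s$ be relations modulo powers $q_1,\dots,q_s$ of $p$, and suppose that they are linearly independent modulo $p$. Then $u$ is $(q_1\cdots q_s)$-divisible at the given place.
\end{lemma}

\begin{proof}
Extend the relations to vectors $\gamma_1,\dots,\gamma_N\in\bb Z^N$ whose determinant $D$ is prime to $p$. Then $D\cdot\bigwedge_i\bar v(u_i)=\bigwedge_i\bar v(u^{\gamma_i})$ is divisible by $q_1\cdots q_s$.
\end{proof}

\begin{lemma}\label{lem:fermat}
Let $q$ be a power of $p$. Consider an element
\[
\Theta=\sum_j\varepsilon^{n_j}u^{\gamma_j}\mu_j^q+B\in L,
\]
where the sum is finite, $n_j\in\bb Z$ and $\mu_j,B\in L$. Suppose that $v(B)>\sigma$, where $\sigma=\min_jv(\varepsilon^{n_j}u^{\gamma_j}\mu_j^q)$. Then one of the following holds.
\begin{itemize}
\item[(a)] The minimum $\sigma$ is attained at two indices $j\neq j'$, and $\gamma_j-\gamma_{j'}$ is a relation modulo $q$.
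\item[(b)] It is attained at a single index $j$, we have $\Theta\neq0$, and $\bar v(u^{\gamma_j}/\Theta)\in q\bar\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If the minimum is attained at $j$, then $\mu_j\neq0$, and $\bar v(u^{\gamma_j})$ is congruent to the image of $\sigma$ modulo $q\bar\Gamma$. This gives (a). If the minimum is attained only once, then $v(\Theta)=\sigma$, which gives (b).
\end{proof}

\section{Conic bundles and surface bundles}\label{sec:three}

In this section we prove the lower bounds needed for Theorem \ref{thm:three}.

\begin{theorem}\label{thm:prime}
Let $p$ be a prime, $r\in\{1,2\}$, $m\geq2$, $d\geq2p$ and $f\geq p$. Then $p$ divides the torsion order of a very general hypersurface of bidegree $(d,f)$ in $\bb P^m_k\times\bb P^{r+1}_k$.
\end{theorem}

We first describe the limits that will occur.

\begin{proposition}\label{prop:single}
Let $a_1,\dots,a_\rho$ be the toric coordinates and $\mu_1,\dots,\mu_M$ the affine coordinates of $\mathcal A$. Let $c_0,\dots,c_M$ be monomials in the $a_i$ whose exponent vectors are pairwise distinct modulo $p$. Let $g\in k_0[a_1,\dots,a_\rho]$ be such that the exponent vector of $c_1/c_0$ lies in the interior of the Newton polytope of $g^p$ in $\bb R^\rho$. Then
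\begin{equation}\label{eq:single}
\Psi_0=\varepsilon c_0g^p+\sum_{j=1}^Mc_j\mu_j^p+c_1\mu_1
\end{equation}
and $u=(a_1,\dots,a_\rho)$ satisfy conditions (i) and (ii) of Proposition \ref{prop:criterion} with $e=p$.
\end{proposition}

\begin{proof}
For (ii), take $a_i=\theta_i$ and $\mu_j=0$. At this point $\partial\Psi_0/\partial\mu_1=c_1\neq0$.

For (i), consider a place at infinity. If the $\bar v(a_i)$ are linearly dependent, their wedge product vanishes. So assume that they are independent. Then distinct monomials in the $a_i$ have distinct valuations, and $v(g)$ is the least valuation of a monomial of $g$. We claim that $v_1(c_1\mu_1)$ is larger than the value of $v_1$ on some other term of \eqref{eq:single}.
\begin{itemize}
\item If $v_1(\mu_1)<0$, take the term $c_1\mu_1^p$.
\item If $v_1(\mu_1)\geq0$ and some $v_1(a_i)$ is nonzero, the hypothesis on the Newton polytope gives $v_1(\varepsilon c_0g^p)<v_1(c_1)\leq v_1(c_1\mu_1)$.
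\item If $v_1(\mu_1)\geq0$ and all $v_1(a_i)$ vanish, then $v_1(\mu_j)<0$ for some $j$, because the place is at infinity. Take the term $c_j\mu_j^p$.
\end{itemize}
So Lemma \ref{lem:fermat} applies with $B=c_1\mu_1$ and $\Theta=0$. We must be in case (a), which gives a relation modulo $p$ that is nonzero modulo $p$. Lemma \ref{lem:product} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
By Propositions \ref{prop:criterion} and \ref{prop:single}, it suffices to find a limit of bidegree $(2p,p)$ of the form \eqref{eq:single}.

\medskip\noindent\emph{Case (i): $2\leq m\leq6$.} Put $\rho=\min(m,3)$ and $a_i=y_i$ for $i\leq\rho$. Let $\mu_1=x_1$, and let $\mu_2,\dots,\mu_M$ be the remaining $r+m-\rho$ coordinates. Take
\[
g=1+a_1^2+\dots+a_\rho^2,\qquad c_0=1,\qquad c_1=a_1\cdots a_\rho.
\]
The condition on the Newton polytope holds because $\rho<2p$. Since $r+m-\rho\leq2^\rho-2$, we can choose for $c_2,\dots,c_M$ distinct squarefree monomials other than $c_0$ and $c_1$. They have degree at most $2\leq p$. So \eqref{eq:single} itself has bidegree at most $(2p,p)$, and we may use the constant chart.

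\medskip\noindent\emph{Case (ii): $m\geq7$.} Put $\rho=\lfloor(m+5)/3\rfloor\geq4$. We give $3\rho-5$ of the coordinates $y$ the names
\[
a_1,\dots,a_\rho,\qquad b_2,\dots,b_{\rho-1},\qquad b'_2,\dots,b'_{\rho-2},
\]
and we put $b_1=a_1$. At most two coordinates $y$ remain. Denote these, together with $x_3$ if $r=2$, by $\zeta_1,\dots,\zeta_n$; thus $n\leq3$. Consider the quadrics
\begin{align*}
\lambda_i&=b_i-b_{i-1}a_i&&(2\leq i\leq\rho-1),\\
\lambda'_i&=b'_i-b_ia_i&&(2\leq i\leq\rho-2),\\
\kappa_i&=a_{i-1}b_i-b'_{i-1}a_i=a_{i-1}\lambda_i-a_i\lambda'_{i-1}&&(3\leq i\leq\rho-1),\\
\kappa'_i&=b_{i-1}b'_i-b_i^2=b_{i-1}\lambda'_i-b_i\lambda_i&&(2\leq i\leq\rho-2),
\end{align*}
and put $\kappa_2=\lambda_2$. Let $\omega_i=2(\rho-i)$, and introduce new coordinates $\nu_i,\nu'_i,\nu$ by
\[
\lambda_i=t^{\omega_i}\nu_i,\qquad\lambda'_i=t^{\omega_i-1}\nu'_i,\qquad x_1-a_\rho=t\nu.
\]
These equations can be solved successively for $b_2,b'_2,b_3,\dots$ and $x_1$. They define a chart with toric coordinates $a_1,\dots,a_\rho$ and affine coordinates $\nu_i,\nu'_i,\nu,\zeta_j,x_2$. At $t=0$ we have $b_i=a_1\cdots a_i$ and $x_1=a_\rho$. The polynomial
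\begin{align*}
\Psi={}&\varepsilon a_\rho(1+a_1+\dots+a_\rho+b_{\rho-1}x_1)^p+b_{\rho-1}a_\rho^2(x_2^p+x_2)+t^{-p}a_{\rho-1}(x_1-a_\rho)^p\\
&+\sum_{j=1}^na_ja_\rho\zeta_j^p+\sum_{i=2}^{\rho-1}t^{-p\omega_i}\lambda_i^{p-1}\kappa_i+\sum_{i=2}^{\rho-2}t^{-p(\omega_i-1)}(\lambda'_i)^{p-1}\kappa'_i
\end{align*}
has bidegree at most $(2p,p)$. In the chart,
\[
\kappa_i=t^{\omega_i}(a_{i-1}\nu_i-ta_i\nu'_{i-1})\quad(i\geq3),\qquad\kappa'_i=t^{\omega_i-1}(b_{i-1}\nu'_i-tb_i\nu_i).
\]
Hence $\Psi$ has the limit
\begin{align*}
\Psi_0={}&\varepsilon a_\rho g^p+a_1\cdots a_{\rho-1}a_\rho^2(x_2^p+x_2)+a_{\rho-1}\nu^p+\sum_{j=1}^na_ja_\rho\zeta_j^p\\
&+\nu_2^p+\sum_{i=3}^{\rho-1}a_{i-1}\nu_i^p+\sum_{i=2}^{\rho-2}a_1\cdots a_{i-1}(\nu'_i)^p,
\end{align*}
where $g=1+a_1+\dots+a_\rho+a_1\cdots a_\rho$. This has the form \eqref{eq:single}, with $\mu_1=x_2$, $c_0=a_\rho$ and $c_1=a_1\cdots a_{\rho-1}a_\rho^2$.

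The coefficients other than $c_1$ are distinct squarefree monomials, and none of them is divisible by $a_1\cdots a_{\rho-1}$. So all the exponent vectors are distinct modulo $p$. The condition on the Newton polytope says that
\[
p\cdot\min(0,\alpha_1,\dots,\alpha_\rho,\Sigma)<\Sigma,\qquad\text{where }\Sigma=\alpha_1+\dots+\alpha_\rho,
\]
for all nonzero $\alpha\in\bb R^\rho$. This is clear if $\Sigma\neq0$. If $\Sigma=0$, it holds because some $\alpha_i$ is negative.
\end{proof}

\section{Raising the torsion order}\label{sec:raising}

In this section we prove Theorem \ref{thm:lower}. Fix a prime $p\leq f$, let $q$ be the largest power of $p$ with $q\leq f$, and put
\[
n=\lfloor f/p\rfloor,\qquad b=q/p-1,\qquad s=n+\log_pq-1.
\]
Then $0\leq b\leq n-1$ and $p^s=q\,p^{n-1}$. We have to show that $p^s$ divides $\Tor(X)$. Note that
\begin{equation}\label{eq:s}
1\leq s\leq\sum_{i\geq1}\lfloor f/p^i\rfloor\leq\frac{f-1}{p-1}.
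\end{equation}

Put $\rho=\lfloor m/2\rfloor$, so that $\rho\geq f(26f+r)$. Denote the coordinates of $\bb A^m$ by $y_1,\dots,y_\rho,y'_1,\dots,y'_\rho$, together with $y_0$ if $m$ is odd. The substitution
\[
y'_i=(1+t\nu_i)/y_i
\]
defines a chart with toric coordinates $y_1,\dots,y_\rho$ and affine coordinates $\nu_i$, $x_j$ and, if present, $y_0$. Let $S$ be the set consisting of the polynomials
\[
y_i^2,\qquad(y'_i)^2,\qquad t^{-1}(y_iy'_i-1)\qquad(1\leq i\leq\rho)
\]
and, if present, $y_0$. It has at most $3\rho+1$ elements. They have degree at most two, and their limits at $t=0$ are $y_i^2$, $y_i^{-2}$, $\nu_i$ and $y_0$.

We give some of the toric coordinates $y_1,\dots,y_\rho$ the new names
\[
a_{ij}\quad(0\leq i\leq n-1,\ 1\leq j\leq r+1),\qquad z_0,\dots,z_{n-1},\qquad w_0,\dots,w_s.
\]
This uses $n(r+2)+s+1\leq f(r+4)/2\leq\rho/2$ of them. Among the others we choose disjoint sets $C_1,\dots,C_s$, each of cardinality $\beta=\lfloor\rho/(2f)\rfloor$; this is possible because $s\leq f$. Since $\beta\geq13f\geq12f+2$ and $\rho<2f(\beta+1)$, we have
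\[
\beta(\beta-1)=(\beta+1)(\beta-2)+2>6\rho+2.
\]
So for each $l$ we can choose pairwise distinct monomials $c_{l,\mu}$, indexed by $\mu\in S$, each of which is a product of two distinct elements of $C_l$.

\begin{definition}\label{def:main}
Put
\begin{align*}
A_l&=\varepsilon\sum_{\mu\in S}c_{l,\mu}\,\mu^p+w_l&&(1\leq l\leq s),\\
G_i&=\sum_{j=1}^{r+1}a_{ij}x_j^p+z_i&&(1\leq i\leq n-1),\\
\Phi&=1+\varepsilon^{2q+1}\sum_{j=1}^{r+1}a_{0j}x_j^q+z_0\,G_1\cdots G_b,
\end{align*}
where empty products are $1$, and let
\[
\Psi=A_1\cdots A_s\cdot\Phi\cdot G_{b+1}\cdots G_{n-1}-w_0.
\]
\end{definition}

The sums $A_l$ will control the places at infinity in the direction of the base, and $\Phi$ and the $G_i$ will control the others. The sums $G_1,\dots,G_b$ do not raise the degree of $\Psi$ in $x$, since their product has degree $q-p<q$.

\begin{lemma}\label{lem:degree}
The polynomial $\Psi$ has degree at most $7f$ in the coordinates of $\bb A^m$ and degree at most $f$ in $x$. Its pullback to the chart is regular at $t=0$.
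\end{lemma}

\begin{proof}
The degree in $x$ is $q+p(n-1-b)=pn\leq f$. In the coordinates of $\bb A^m$, the polynomials $A_l$, $\Phi$ and $G_i$ have degree at most $2p+2$, $b+1$ and $1$. By \eqref{eq:s}, the total is at most $s(2p+2)+n\leq6(f-1)+f/2$. The last assertion holds because it holds for the elements of $S$.
\end{proof}

Let $\Psi_0$ be the limit of $\Psi$. From now on, the $A_l$ and the elements of $S$ stand for their limits. Let $u=(u_1,\dots,u_N)$ be the tuple consisting of
\begin{itemize}
\item the coordinates $a_{ij}$ and the elements of $C_1,\dots,C_s$, which we call the \emph{coefficient entries};
\item the functions $A_1,\dots,A_s$, $G_1,\dots,G_{n-1}$ and $\Phi$.
\end{itemize}
Let $U$ be as in Proposition \ref{prop:criterion}. On $\{\Psi_0=0\}$, the functions $A_l$, $\Phi$ and $G_{b+1},\dots,G_{n-1}$ divide the unit $w_0$. Hence
\begin{equation}\label{eq:U}
U=\{\Psi_0=0,\ G_1\cdots G_b\neq0\}\subset\mathcal A_K.
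\end{equation}

\begin{lemma}\label{lem:point}
Condition (ii) of Proposition \ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
Set $\varepsilon=0$, and set all affine coordinates equal to zero. Then $A_l=w_l$, $G_i=z_i$ and $\Phi=1+z_0z_1\cdots z_b$. Assign the corresponding variables $\theta_i$ to the coefficient entries, to $w_1,\dots,w_s$ and to $z_1,\dots,z_{n-1}$. With $u_N=\Phi$, put $z_0=(\theta_N-1)/(z_1\cdots z_b)$. Put $w_0=w_1\cdots w_s\,\theta_N\,z_{b+1}\cdots z_{n-1}$, and give the remaining toric coordinates the value $1$. At this point $\Psi_0=0$, $u_i=\theta_i$ for all $i$, and $\partial\Psi_0/\partial w_0=-1$.
\end{proof}

\begin{lemma}\label{lem:infinity}
The tuple $u$ is $p^s$-divisible at infinity on $U$.
\end{lemma}

\begin{proof}
Fix a place at infinity. In the ordered group $\Gamma$, put
\[
\tau=v(\varepsilon)>0,\qquad\eta=\max_{1\leq i\leq\rho}|v(y_i)|.
\]
If $\eta\leq\tau$, then $v_1$ vanishes on all toric coordinates, because $v_1(\varepsilon)=0$.

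\medskip\noindent\emph{Case (i): either $\eta>\tau$, or $\eta\leq\tau$ and $v_1$ is negative on $y_0$ or on some $\nu_i$.}

We claim that for each $l$ there is a $\mu\in S$ with $v(\varepsilon c_{l,\mu}\mu^p)<v(w_l)$. If $\eta>\tau$, take $\mu=y_i^{\pm2}$ with $v(\mu)=-2\eta$. Then
\[
v(\varepsilon c_{l,\mu}\mu^p)\leq\tau+2\eta-2p\eta<-\eta\leq v(w_l).
\]
If $\eta\leq\tau$, take $\mu\in S$ with $v_1(\mu)<0$. Then $v_1(\varepsilon c_{l,\mu}\mu^p)<0=v_1(w_l)$. This proves the claim.

So Lemma \ref{lem:fermat} applies to $\Theta=A_l$ with $B=w_l$. Since $A_l$ is an entry of $u$, it gives a relation modulo $p$ in both of its cases, namely the exponent vector of $c_{l,\mu}/c_{l,\mu'}$ with $\mu\neq\mu'$, or that of $c_{l,\mu}/A_l$. The projection of this vector to the coefficient entries is supported on $C_l$ and is nonzero modulo $p$. The $s$ relations are therefore independent modulo $p$, and $u$ is $p^s$-divisible by Lemma \ref{lem:product}.

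\medskip\noindent\emph{Case (ii): $\eta\leq\tau$, and $v_1$ is nonnegative on $y_0$ and on all $\nu_i$.}

Let $\sigma\leq0$ be the least valuation of the terms $1$ and $\varepsilon^{2q+1}a_{0j}x_j^q$ of $\Phi$. We claim that
\begin{equation}\label{eq:dom}
v(z_0G_1\cdots G_b)>\sigma.
\end{equation}
Put $\chi=\min_jv_1(x_j)$. If $\chi<0$, then $v_1(z_0G_1\cdots G_b)\geq(q-p)\chi>q\chi$, and $q\chi$ is the first component of $\sigma$. If $\chi\geq0$, then $v_1$ is nonnegative on all regular functions on $\mathcal A_K$. Since the place is at infinity, \eqref{eq:U} forces $v_1(G_1\cdots G_b)>0$. This proves \eqref{eq:dom}.

If $v(\varepsilon^{2q+1}a_{0j}x_j^q)>0$ for all $j$, then $v(\Phi)=0$ by \eqref{eq:dom}. In that case the wedge product of the $\bar v(u_i)$ vanishes and we are done. So assume that
\begin{equation}\label{eq:large}
v(\varepsilon^{2q+1}a_{0j_0}x_{j_0}^q)\leq0\quad\text{for some }j_0.
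\end{equation}
By \eqref{eq:dom}, Lemma \ref{lem:fermat} applies to $\Theta=\Phi$ with $B=z_0G_1\cdots G_b$. By \eqref{eq:large}, the minimum $\sigma$ is not attained by the term $1$ alone. We obtain a relation modulo $q$, which is the exponent vector of $a_{0j}$, of $a_{0j}/a_{0j'}$ with $j\neq j'$, or of $a_{0j}/\Phi$.

Since $v(a_{0j_0})\geq-\tau$, the inequality \eqref{eq:large} also gives $v(x_{j_0})\leq-2\tau$. Hence for $1\leq i\leq n-1$,
\[
v(a_{ij_0}x_{j_0}^p)\leq\tau-2p\tau<-\tau\leq v(z_i).
\]
So Lemma \ref{lem:fermat} applies to $\Theta=G_i$ with $B=z_i$. It gives a relation modulo $p$, which is the exponent vector of $a_{ij}/a_{ij'}$ with $j\neq j'$, or of $a_{ij}/G_i$.

The projections of these $n$ relations to the coefficient entries are nonzero modulo $p$ and have disjoint supports. By Lemma \ref{lem:product}, $u$ is $qp^{n-1}$-divisible, and $qp^{n-1}=p^s$.
\end{proof}

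\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:degree}, $\Psi_0$ is a limit of bidegree $(d,f)$. By Lemmas \ref{lem:point} and \ref{lem:infinity}, Proposition \ref{prop:criterion} applies with $e=p^s$.
\end{proof}

\begin{remark}\label{rem:limit}
For $f\geq2p^2$ one would like to use two factors of the same shape as $\Phi$, each with its own sums $G_i$. The proof of Lemma \ref{lem:infinity} does not extend to this situation. Along the zero locus of a sum $G_i$ belonging to one factor, the inequality \eqref{eq:dom} may fail for the other factor.
\end{remark}

\section{Applications}

We now combine the lower bounds with Proposition \ref{prop:upper}.

\begin{proof}[Proof of Theorem \ref{thm:three}]
In all three cases $f\leq r+1$. So $\Tor(X)$ divides $2$ in (i) and (ii), and divides $6$ in (iii). Theorem \ref{thm:prime} with $p=2$ shows that $\Tor(X)$ is even for $d\geq4$. In case (iii), the same theorem with $p=3$ shows that $3$ divides $\Tor(X)$ for $d\geq6$.
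\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Proposition \ref{prop:upper}, $f!/\Tor(X)$ is an integer. By Theorem \ref{thm:lower} and Legendre's formula, the exponent of a prime $p\leq f$ in this integer is at most
\[
\sum_{i\geq2,\ p^i\leq f}\bigl(\lfloor f/p^i\rfloor-1\bigr).
\]
This sum vanishes if $f<2p^2$, which holds for all primes when $f\leq7$. In general the sum is at most $f/(p(p-1))$. Since $\sum_p\frac{\log p}{p(p-1)}=0.755\ldots<\log3$, we conclude that $f!/\Tor(X)<3^f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBPZ} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702 (2026).

\bibitem{CL} A.~Chatzistamatiou and M.~Levine, \emph{Torsion orders of complete intersections}, Algebra Number Theory 11 (2017), 1779--1835.

\bibitem{FL} E.~Fiammengo and M.~L\"uders, \emph{On the diagonal of low bidegree hypersurfaces}, arXiv:2601.15409 (2026).

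\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem{HPT} B.~Hassett, A.~Pirutka and Yu.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. 220 (2018), 341--365.

\bibitem{Hot} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509 (2026).

\bibitem{LS} J.~Lange and S.~Schreieder, \emph{On the rationality problem for low degree hypersurfaces}, arXiv:2409.12834 (2024).

\bibitem{LZ} J.~Lange and G.~Zhang, \emph{Torsion order and irrationality of complete intersections}, arXiv:2510.24258 (2025).

\bibitem{LX} J.~Liang and S.~Xu, \emph{Decompositions of the diagonal of complete intersections in products of projective spaces}, arXiv:2611.18966 (2026).

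\bibitem{Mer} A.~Merkurjev, \emph{Unramified elements in cycle modules}, J. Lond. Math. Soc. 78 (2008), 51--64.

\bibitem{NO} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. 171 (2022), 3023--3075.

\bibitem{Ros} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem{Sch19} S.~Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. 32 (2019), 1171--1199.

\bibitem{Sch21} S.~Schreieder, \emph{Torsion orders of Fano hypersurfaces}, Algebra Number Theory 15 (2021), 241--270.

\end{thebibliography}

\end{document}
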